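\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{propo}{Proposition}[section]

\begin{document}

\title{A Short Proof of H\"older Regularity for\\ Doubly Nonlinear Equations in the Mixed Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Ciani, Henriques, Savchenko, Skrypnik and Yevgenieva on the local H\"older continuity of nonnegative solutions to doubly nonlinear parabolic equations. The proof inserts three test functions into one energy inequality. It calls on no Harnack inequality, no theorem on expansion of positivity and no regularity result for the parabolic $p$-Laplacian. It also covers the endpoint exponents.
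\end{abstract}

\section{Introduction}

\subsection{Origins and framing of the topic}

The doubly nonlinear equation
\begin{equation}\label{model}
u_t-\dv\big(|Du^m|^{p-2}Du^m\big)=0,\qquad p>1,\quad m>0,
\end{equation}
reduces to the porous medium equation for $p=2$ and to the parabolic $p$-Laplace equation for $m=1$. It is often written for the unknown $v=u^m$, in the form $(v^{1/m})_t=\Delta_pv$.

\medskip\noindent\emph{Classification.}
Put $\lambda:=m(p-1)$. Near the value $u=0$, the diffusion is slow if $\lambda>1$ and fast if $\lambda<1$. Near a positive value, the equation is degenerate if $p>2$ and singular if $p<2$. The \emph{mixed regime} is the range $(\lambda-1)(p-2)<0$.

\medskip\noindent\emph{Regularity Theory.}
For $m=1$, the H\"older continuity of bounded solutions is due to DiBenedetto when $p>2$ and to Chen and DiBenedetto when $p<2$; see \cite{CD,DiB}, and \cite{HL,Liao} for treatments of the two cases by a common method. Outside the mixed regime, the doubly nonlinear theory goes back to the 1990s (see for instance \cite{PV}), and signed solutions are covered in \cite{BDL,BDLS,LS}.

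In the mixed regime, Ciani, Henriques, Savchenko, Skrypnik and Yevgenieva \cite{CHSSY} proved that nonnegative solutions are H\"older continuous when the Barenblatt numbers $p+N(\lambda-1)$ and $p+N(p-2)$ are positive. As reported in \cite[Section~1.2]{CHSL}, the case $\lambda<1$, $p>2$ had been treated by Gianazza and Jesus, following Vespri and Vestberg \cite{VV}. Skrypnik \cite{Skr} extended the result to signed solutions. These works rest on integral Harnack inequalities. Most recently, Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHSL}, working with the unknown $v$, reached the endpoints at which a Barenblatt number vanishes by means of a mass retention estimate. They also constructed bounded discontinuous solutions in the rest of the mixed regime.

\medskip\noindent\emph{The issue of H\"older Continuity.}
Suppose that on some cylinder $v$ takes its values in an interval, and let $w_+$ and $w_-$ be the normalized distances of $v$ from the lower and the upper end. To reduce the oscillation, one must bound one of these two functions from below near the vertex of the cylinder. At height $k$ and on a ball of radius $r$, the function $w_\pm$ evolves on the time scale $k^{d_\pm}r^p$. Here $d_-=2-p$, while $d_+=(1-\lambda)/m$ if the lower end is zero and $d_+=2-p$ if it is well away from zero. In the mixed regime $d_+$ and $d_-$ can have opposite signs. Lowering $k$ then lengthens one time scale and shortens the other, and information has to be carried between them.

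\subsection{Main Result}

Let $\Omega\subset\mathbb R^N$ be a domain, $\Omega_T:=\Omega\times(0,T)$, $m>0$, $p>1$ and $m^-:=\min(1,m)$. As in \cite{CHSSY}, we consider
\begin{equation}\label{eq}
u_t-\dv\mathbf A(x,t,u,Du)=0\quad\text{in }\Omega_T,
\end{equation}
with a Carath\'eodory field $\mathbf A$ such that, for some $K_1,K_2>0$,
\begin{equation}\label{structure}
\begin{cases}
\mathbf A(x,t,u,Du)\cdot Du^{m^-}\ge K_1\,u^{(m-m^-)(p-1)}|Du^{m^-}|^p,\\
|\mathbf A(x,t,u,Du)|\le K_2\,u^{(m-m^-)(p-1)}|Du^{m^-}|^{p-1}.
\end{cases}
\end{equation}

\begin{definition}
A nonnegative local weak solution is a function $u\ge0$ with
\[
u\in C_{\rm loc}\big(0,T;L^{1+m^-}_{\rm loc}(\Omega)\big)\cap L^\infty_{\rm loc}(\Omega_T),\qquad
u^{m^-}\in L^p_{\rm loc}\big(0,T;W^{1,p}_{\rm loc}(\Omega)\big),
\]
which satisfies \eqref{eq} in the sense of distributions.
\end{definition}

\noindent Every solution in the sense of \cite[Definition~1.1]{CHSSY} has these properties.

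\begin{theorem}\label{main}
Assume that either
\begin{equation}\label{same}
(\lambda-1)(p-2)\ge0,
\end{equation}
or
\begin{equation}\label{mixed}
p+N(\lambda-1)\ge0\quad\text{and}\quad p+N(p-2)\ge0.
\end{equation}
Then every nonnegative local weak solution to \eqref{eq}--\eqref{structure} is locally H\"older continuous in $\Omega_T$, with an exponent depending only on $N,m,p,K_1,K_2$.
\end{theorem}

\begin{remark}
This contains all three cases of \cite[Theorem~1.1]{CHSSY}. The case $\lambda<1$, $p+N(\lambda-1)>0$ falls under \eqref{same} if $p\le2$ and under \eqref{mixed} if $p>2$. The case $\lambda>1$, $\frac{2N}{N+1}<p<2$ falls under \eqref{mixed}. The case $\lambda>1$, $p>2$ falls under \eqref{same}.
\end{remark}

\subsection{Novelty and Significance}

The range of exponents in Theorem~\ref{main} is known from the works above; the contribution here is the proof. The argument in \cite{CHSSY} establishes two $L^1$--$L^1$ Harnack inequalities, and it imports three De Giorgi lemmas, three expansions of positivity, and the degenerate and singular H\"older theorems for the $p$-Laplacian. The argument in \cite{CHSL} replaces the Harnack inequalities but still passes through expansions of positivity. The proof below imports only the Sobolev inequality, the Poincar\'e inequality and the lemma on fast geometric convergence. In particular, it proves the H\"older theorems for the $p$-Laplacian along the way. Unlike \cite{Skr,CHSL}, it does not address signed solutions.

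We argue by contradiction. If neither $w_+$ nor $w_-$ is bounded below near the vertex, then a De Giorgi lemma shows that $\{w_\pm<k\}$ fills a fixed portion of $B_r$ at \emph{every} time in a window at distance about $k^{d_\pm}r^p$ from the vertex. A logarithmic estimate shows that a function cannot be very small on one fixed portion of a ball, and of order one on another, throughout all of its windows. If $d_+d_-\ge0$, the windows of the two functions can be matched, and this is already a contradiction. If $d_+d_-<0$, a moment estimate supplies the second portion. Only this last step involves the Barenblatt numbers.

Each of the three test functions has a history.
\begin{itemize}
\item Lemma~\ref{DG} is De Giorgi's iteration \cite{DG} in DiBenedetto's intrinsic geometry \cite{DiB}. Versions that start from a measure condition at a single time are known; see \cite[Section~2.6]{SSY} for a nonlocal one.
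\item Lemma~\ref{log} uses the logarithmic test function that goes back to Moser \cite{Mo}. Lowering the size of sublevel sets step by step along a geometric sequence of levels is an idea of Chen and DiBenedetto \cite{CD}. Our coupling of levels and times is a discrete counterpart of the exponential change of variables in \cite[Chapter~4]{DGV}. Here these ideas reduce to one telescoping inequality, \eqref{drop}, valid for all exponents.
\item Lemma~\ref{moment} uses a small negative power, as the proofs of integral Harnack inequalities do, to get a differential inequality of the kind used by Herrero and Pierre \cite{HP}. The idea that persistence of mass links the two time scales comes from the works on the mixed regime cited above, and the logarithmic cutoff is taken from \cite[Proposition~3.1]{CHSL}. We follow a moment of order slightly below that of the mass. The energy inequality controls this moment directly, so no estimate of the flux is needed.
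\end{itemize}

\subsection{Structure of the paper}

Section~\ref{prelim} contains the energy inequality and the De Giorgi lemma, and Section~\ref{estimates} the logarithmic and moment estimates. We combine them in Section~\ref{reduction} and iterate the result in Section~\ref{proof}.

\section{Notations and Preliminary Results}\label{prelim}

\subsection{Notations}

The \emph{data} are $N,m,p,K_1,K_2$. We write $B_r=B_r(0)$ and $Q_r:=B_r\times[-r^p,0]$. Pointwise bounds hold almost everywhere, and $\osc$ is the essential oscillation. Given an exponent $q>0$ and a number $\delta\in(0,1)$, we set
\[
d:=q+1-p,\qquad I_q(k,r):=\big[-2\delta k^dr^p,\,-\delta k^dr^p\big]\qquad(k,r>0).
\]
The letter $\gamma\ge1$ stands for constants that may vary between occurrences. They depend on the data in statements about $u$, and on $N,p,q,L$ in statements about the class $\cS_q$ defined below. Any further dependence is indicated.

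\subsection{Auxiliary Lemma}

The following textbook facts (see \cite[Chapter~I, Sections~2--4]{DiB}) are the only results we quote.

\begin{lemma}\label{aux}
\begin{enumerate}
\item[\rm(a)] If $\psi\in W^{1,p}(B_1)$ vanishes on a set of measure at least $a>0$, then $\int_{B_1}|\psi|^p\,dx\le\gamma(N,p,a)\int_{B_1}|D\psi|^p\,dx$.
\item[\rm(b)] If $\ell\ge1$ and $\phi\in L^p(t_1,t_2;W^{1,p}_0(B_1))$ is bounded, then
\[
\iint|\phi|^{p\frac{N+\ell}{N}}dx\,dt\le\gamma(N,p,\ell)\Big(\esssup_{t_1<t<t_2}\int|\phi|^\ell dx\Big)^{\frac pN}\iint|D\phi|^p\,dx\,dt.
\]
\item[\rm(c)] Let $C,\chi>1$. If nonnegative numbers satisfy $Z_{n+1}\le C^{n+1}Z_n^\chi$ for $n\ge j$, and $Z_j$ is small enough in terms of $C,\chi,j$, then $Z_n\to0$.
\end{enumerate}
\end{lemma}

\subsection{Local Energy Estimates}

The equation enters the proof only through the following inequality.

\begin{definition}
Let $q>0$, $L\ge1$ and $Q=B_R\times[-S,0]$. A nonnegative function
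\[
w\in C\big([-S,0];L^1(B_R)\big)\cap L^p\big(-S,0;W^{1,p}(B_R)\big)
\]
belongs to $\cS_q(Q)$, with constant $L$, if there is a continuous weight $\beta$ on $(0,1)$, with $L^{-1}s^{q-1}\le\beta(s)\le Ls^{q-1}$, for which the following holds. Let $0<h\le1$, let $f\in C^1[0,h]$ satisfy $f'<0$ and $f(h)=0$, and put
\[
F(s):=\int_{\min(s,h)}^hf(z)\beta(z)\,dz.
\]
Then, for all $-S\le t_1<t_2\le0$ and all Lipschitz $\zeta=\zeta(x)\ge0$ vanishing outside $B_R$,
\begin{equation}\label{E}
\int F(w)\zeta^pdx\Big|_{t_1}^{t_2}+\frac1L\int_{t_1}^{t_2}\!\!\int_{\{w<h\}}|f'(w)||Dw|^p\zeta^p\,dx\,dt
\le L\int_{t_1}^{t_2}\!\!\int_{\{w<h\}}\frac{f(w)^p}{|f'(w)|^{p-1}}|D\zeta|^p\,dx\,dt.
\end{equation}
\end{definition}

\noindent For $r>0$ and $0<k\le1$, the rescaled function
\begin{equation}\label{scale}
k^{-1}w(rx,k^dr^pt)
\end{equation}
belongs to $\cS_q$ on the rescaled cylinder, with the same $L$ and with the weight $k^{1-q}\beta(ks)$. Indeed, the change of variables produces the same factor $k^qr^N$ in all three terms of \eqref{E}.

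Now let $u$ be a nonnegative local weak solution and $v:=u^m$. Both $u$ and $v$ are powers, with exponent at least one, of the locally bounded function $u^{m^-}$. Hence both lie in $L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))$. Both are continuous in time with values in $L^1_{\rm loc}(\Omega)$, and \eqref{structure} gives
\begin{equation}\label{structurev}
\mathbf A\cdot Dv\ge\gamma^{-1}|Dv|^p,\qquad|\mathbf A|\le\gamma|Dv|^{p-1}.
\end{equation}

\begin{lemma}\label{energy}
Let $0<\omega\le c$ and $\theta=\theta(c,\omega):=c^{\frac1m-1}\omega^{2-p}$. Suppose that $|v-c|\le\omega$ in a cylinder $B_r(x_0)\times[t_0-\theta r^p,t_0]\Subset\Omega_T$, and define
\[
w_\pm(x,t):=1\pm\frac{v(x_0+rx,\,t_0+\theta r^pt)-c}{\omega},\qquad(x,t)\in Q_1.
\]
\begin{enumerate}
\item[\rm(i)] If $c=\omega$, then $w_+\in\cS_{1/m}(Q_1)$ and $w_-\in\cS_1(Q_1)$, with $L$ depending only on the data.
\item[\rm(ii)] If $c-\omega\ge\eta_0c$ for some $\eta_0>0$, then $w_\pm\in\cS_1(Q_1)$, with $L$ depending only on the data and $\eta_0$.
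\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sign and write $w=w_\pm$. Put $\kappa:=\omega/c$ and
\[
b(s):=\pm\kappa^{-1}\big(1\mp\kappa(1-s)\big)^{\frac1m},\qquad
\beta(s):=b'(s)=\tfrac1m\big(1\mp\kappa(1-s)\big)^{\frac1m-1}.
\]
Let $0<s<1$. Then $1+\kappa(1-s)\in[1,2]$, while $1-\kappa(1-s)$ equals $s$ in case (i) and lies in $[\eta_0,1]$ in case (ii). So $\beta$ has the required bounds.

In the new variables, $U:=b(w)=\pm\kappa^{-1}c^{-1/m}u$ solves $U_t=\dv\mathbf B$, where $\mathbf B:=\pm(r/\omega)^{p-1}\mathbf A$. The pair $(\mathbf B,w)$ satisfies \eqref{structurev} in place of $(\mathbf A,v)$. For any Lipschitz function $g$ with primitive $G$,
\begin{equation}\label{chain}
\int G(U)\zeta^pdx\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int\mathbf B\cdot D\big(g(U)\zeta^p\big)\,dx\,dt.
\end{equation}
This is clear when $U$ and $\mathbf B$ are replaced by their mollifications in $x$. It passes to the limit because the mollified fields converge strongly in $L^{p/(p-1)}$ and the gradients on the right converge weakly in $L^p$.

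Extend $f$ by zero beyond $h$. For $0<\varepsilon<h$, the function $f(\max(w,\varepsilon))$ is a Lipschitz function of $U$, since $b'$ is bounded away from zero on $[\varepsilon,1]$. Take it as $g(U)$ in \eqref{chain} and let $\varepsilon\to0$. Since $Dw=0$ a.e.\ on $\{w=0\}$, dominated convergence gives
\begin{align*}
\int F(w)\zeta^pdx\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\mathbf B\cdot D\big(f(w)\zeta^p\big)\,dx\,dt\\
&\le\int_{t_1}^{t_2}\!\!\int_{\{w<h\}}\Big(-\gamma^{-1}|f'(w)||Dw|^p\zeta^p+\gamma f(w)|Dw|^{p-1}\zeta^{p-1}|D\zeta|\Big)dx\,dt.
\end{align*}
Young's inequality yields \eqref{E}.
\end{proof}

\subsection{A De Giorgi Type Lemma}

\begin{lemma}\label{DG}
For every $\delta\in(0,1)$ that is small enough in terms of $N,p,q,L$, there is $\nu=\nu(N,p,\delta)\in(0,1)$ with the following property. Let $0<k\le1$, $r>0$ and $w\in\cS_q(Q)$, where $Q\supset B_r\times I_q(k,r)$. If
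\[
|B_r\cap\{w(\cdot,\bar t)<k\}|\le\nu r^N\quad\text{for some }\bar t\in I_q(k,r),
\]
then $w\ge k/2$ in $B_{r/2}\times[-\frac12\delta k^dr^p,0]$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $k=r=1$. The numbers $k_n:=\frac12+2^{-n-1}$, $n\ge0$, will serve both as levels and as radii. For $t\in[-2\delta,0]$ put
\[
A_n(t):=|B_{k_n}\cap\{w(\cdot,t)<k_n\}|,\qquad X_n(t):=A_n(t)+\int_t^0A_n(\tau)\,d\tau.
\]
Use \eqref{E} with $h=k_n$, $f(s)=k_n-s$, and a cutoff $0\le\zeta\le1$ that equals one on $B_{k_{n+1}}$, vanishes outside $B_{k_n}$ and has $|D\zeta|\le2^{n+2}$. We have $F\le\gamma$. Moreover $F(s)\ge\gamma^{-1}(k_n-s)_+^2$, because the upper half of $(s,k_n)$ lies in $(\frac14,1)$, where $\beta\ge\gamma^{-1}$. Hence $\phi:=(k_n-w)_+\zeta$ satisfies
\[
\sup_{t\le\tau\le0}\int\phi^{p+2}(x,\tau)\,dx+\int_t^0\!\!\int|D\phi|^p\,dx\,d\tau\le\gamma2^{np}X_n(t).
\]
On the set measured by $A_{n+1}$ we have $\phi\ge2^{-n-2}$. So Lemma~\ref{aux}(b) with $\ell=p+2$ gives
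\begin{equation}\label{rec}
\int_t^0A_{n+1}(\tau)\,d\tau\le\gamma^{n+1}X_n(t)^\chi,\qquad\chi:=1+\frac pN.
\end{equation}
Let $j$ be the least positive integer with $\chi^j>N/p$, and set $\nu:=\delta^{\chi^j}$.

For the first $j$ steps we keep the time $\bar t$ fixed. Since $A_n(\bar t)\le\nu$ for all $n$, we have $X_0(\bar t)\le\gamma\delta$ and $X_{n+1}(\bar t)\le\nu+\gamma^{n+1}X_n(\bar t)^\chi$. After $j$ steps this gives $X_j(\bar t)\le\gamma\delta^{\chi^j}$.

From then on we let the time advance. Put $t_j:=\bar t$. Given $t_n$, choose $t_{n+1}\in[t_n,t_n+2^{-n-2}\delta]$ at which $A_{n+1}$ is at most its mean over this interval. All these intervals lie to the left of $-\delta/2$, and \eqref{rec} yields
\[
X_{n+1}(t_{n+1})\le\gamma^{n+1}\delta^{-1}X_n(t_n)^\chi\qquad(n\ge j).
\]
Thus $Z_n:=\delta^{-N/p}X_n(t_n)$ satisfies $Z_{n+1}\le\gamma^{n+1}Z_n^\chi$ and $Z_j\le\gamma\delta^{\chi^j-N/p}$, with $\gamma$ independent of $\delta$. For small $\delta$, Lemma~\ref{aux}(c) gives $Z_n\to0$. The measure of $\{w<\frac12\}$ in $B_{1/2}\times[-\frac\delta2,0]$ is at most $X_n(t_n)$ for every $n\ge j$, so it is zero.
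\end{proof}

\section{Logarithmic and Moment Estimates}\label{estimates}

The first estimate holds for all $p>1$ and $q>0$. Together with Lemma~\ref{DG}, it does the work usually done by expansion of positivity.

\begin{lemma}\label{log}
Let $a,\delta\in(0,1)$. There is a finite set $\cK\subset(0,a)$, depending only on $N,p,q,L,a,\delta$, with the following property. Let $r>0$ and $w\in\cS_q(Q)$, where $Q\supset B_{2r}\times I_q(k,r)$ for all $k\in\cK$. Then it is impossible that
\begin{equation}\label{gap}
|B_r\cap\{w(\cdot,t)<k\}|\ge ar^N\quad\text{and}\quad|B_r\cap\{w(\cdot,t)\ge a\}|\ge ar^N
\end{equation}
for all $k\in\cK$ and all $t\in I_q(k,r)$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $r=1$. In this proof $\gamma$ may also depend on $a$ and $\delta$. Fix a cutoff $0\le\zeta\le1$ that equals one on $B_1$, vanishes outside $B_2$ and has $|D\zeta|\le1$. Put
\[
P(k,t):=\int_{\{w(\cdot,t)<k\}}\zeta^p\,dx\in\big[0,|B_2|\big].
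\]
Let $M\ge2$ and $0<k\le a/M$, and suppose that \eqref{gap} holds for this $k$ and all $t\in I_q(k,1)$. We claim that, if $M$ is large enough independently of $k$, then
\begin{equation}\label{drop}
P(Mk,-2\delta k^d)-P(k,t)\ge\varepsilon_M:=\frac{(\log M)^{p-1}}{\gamma M^{\max(d,0)}}\qquad\text{for all }t\in[-\delta k^d,0].
\end{equation}

Take $h=Mk$ and $f(s)=(s+k)^{1-p}-(h+k)^{1-p}$ in \eqref{E}. Then $f^p|f'|^{1-p}\le\gamma$, and the integrand of the gradient term is $(p-1)|D\psi|^p\zeta^p$, where
\[
\psi:=\Big(\log\frac{h+k}{w+k}\Big)_+.
\]
This function vanishes on $\{w\ge a\}$, and on $\{w<k\}$ it is at least $\log\frac{M+1}2\ge\frac12\log M$. By \eqref{gap} and Lemma~\ref{aux}(a), $\int_{B_1}|D\psi|^pdx\ge\gamma^{-1}(\log M)^p$ at almost every time in $I_q(k,1)$. Furthermore $F$ is nonincreasing and vanishes on $[h,\infty)$, so
\[
F(k)\mathbf 1_{\{w<k\}}\le F(w)\le F(0)\mathbf 1_{\{w<Mk\}}.
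\]
Therefore \eqref{E} on the interval $[-2\delta k^d,t]$ gives
\[
F(0)P(Mk,-2\delta k^d)-F(k)P(k,t)\ge k^d\big(\gamma^{-1}(\log M)^p-\gamma\big).
\]
The upper bound on $\beta$ yields
\[
F(0)-F(k)\le\gamma k^d,\qquad
F(0)\le Lk^d\int_0^M\frac{s^{q-1}\,ds}{(1+s)^{p-1}}\le\gamma k^dM^{\max(d,0)}\log M.
\]
The first bound lets us replace $F(k)$ by $F(0)$, at the cost of a larger $\gamma$. Dividing by $F(0)$ and using the second bound, we obtain \eqref{drop} for large $M$.

If $d\le0$, fix $M$ so large that also $\varepsilon_M>|B_2|$. Then \eqref{drop} is impossible, and $\cK=\{a/M\}$ has the required property.

If $d>0$, fix $M$ so large that also $M^d\ge2$. Take an integer $J>|B_2|/\varepsilon_M$, and put
\[
k_n:=aM^{-n},\qquad\cK:=\{k_1,\dots,k_J\},\qquad P_n:=P(k_n,-2\delta k_{n+1}^d).
\]
Suppose that \eqref{gap} holds for all $k\in\cK$ and $t\in I_q(k,1)$. Since $2k_{n+1}^d\le k_n^d$, we may use \eqref{drop} with $k=k_n$ and $t=-2\delta k_{n+1}^d$. It reads $P_{n-1}-P_n\ge\varepsilon_M$ for $1\le n\le J$. Summing gives $P_0-P_J>|B_2|$, a contradiction.
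\end{proof}

The second estimate is needed only in the mixed regime.

\begin{lemma}\label{moment}
Assume that $0<Nd\le pq$, and let $\nu\in(0,1)$. There are $R>1$ and $a\in(0,1)$, depending only on $N,p,q,L,\nu$, with the following property. If $w\in\cS_q(B_R\times[-1,0])$ and $|B_1\cap\{w(\cdot,\bar t)\ge1\}|\ge\nu$ for some $\bar t\in[-1,0]$, then
\begin{equation}\label{persist}
|B_R\cap\{w(\cdot,t)\ge a\}|\ge aR^N\qquad\text{for all }t\in[\bar t,0].
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\alpha\le\frac12\min(1,p-1)$; the constants $\gamma$ below do not depend on $\alpha$. Since $q>p-1$, we have
\[
\ell:=\frac{p(q-\alpha)}d\in\Big(p,\frac{pq}d\Big),\qquad
\vartheta:=1-\frac p\ell=\frac{p-1-\alpha}{q-\alpha}\in\Big[\frac{p-1}{2q},1\Big).
\]
Put $R:=e^{1/\alpha}$ and $\psi(x):=\min\{1,(1-\alpha\log|x|)_+\}$, so that $\psi=1$ on $B_1$ and $\psi=0$ outside $B_R$. The assumption $Nd\le pq$ says that $\ell\ge N-p\alpha/d$. Hence
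\begin{equation}\label{cap}
\int|D\psi|^\ell dx\le\alpha^\ell R^{p\alpha/d}\int_{B_R\setminus B_1}|x|^{-N}dx\le\gamma\alpha^{\ell-1}.
\end{equation}

Use \eqref{E} with $h=1$, $\zeta=\psi^{\ell/p}$ and $f(s)=(s+\varepsilon)^{-\alpha}(1-s)$, where $\varepsilon>0$. Since $-f'\ge\alpha f/(s+\varepsilon)$, we have $f^p|f'|^{1-p}\le\alpha^{1-p}(s+\varepsilon)^{p-1-\alpha}$. Write $\bar w:=\min(w,1)$. As $\varepsilon\to0$, the function $F(0)-F(w)$ increases to
\[
G(w):=\int_0^{\bar w}s^{-\alpha}(1-s)\beta(s)\,ds,\qquad\text{and}\qquad\gamma^{-1}\bar w^{q-\alpha}\le G(w)\le\gamma\bar w^{q-\alpha}.
\]
Drop the gradient term in \eqref{E} and let $\varepsilon\to0$. The continuous function $y(t):=\int G(w(x,t))\psi^\ell dx$ then satisfies, for $t_1<t_2$,
\begin{equation}\label{ode}
y(t_1)-y(t_2)\le\gamma\alpha^{1-p}\int_{t_1}^{t_2}\!\!\int\big(\bar w^{q-\alpha}\psi^\ell\big)^\vartheta|D\psi|^p\,dx\,dt
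\le\gamma\alpha^\vartheta\int_{t_1}^{t_2}y^\vartheta dt.
\end{equation}
The last step uses H\"older's inequality, \eqref{cap} and the identity $1-p+(\ell-1)p/\ell=\vartheta$.

By hypothesis $y(\bar t)\ge y_0:=\nu/\gamma$, where $y_0\in(0,1)$ is independent of $\alpha$. Suppose that $y(t)<y_0$ for some $t>\bar t$. Apply \eqref{ode} with $t_2=t$ and with $t_1$ the last time before $t$ at which $y=y_0$. This gives $y(t)\ge y_0-\gamma\alpha^{(p-1)/(2q)}$. We can therefore fix $\alpha$ so small that $y\ge y_0/2$ on $[\bar t,0]$. For $t$ in this interval and any $a\in(0,1)$,
\[
y_0/2\le\gamma a^{q-\alpha}|B_R|+\gamma\,|B_R\cap\{w(\cdot,t)\ge a\}|,
\]
and \eqref{persist} follows once $a$ is small enough.
\end{proof}

\section{Reduction of the Oscillation}\label{reduction}

The next statement is symmetric in the two functions. It will be used both near zero and away from zero.

\begin{propo}\label{red}
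Let $q_\pm>0$ and $d_\pm:=q_\pm+1-p$. Assume that either $d_+d_-\ge0$, or $Nd_\pm\le pq_\pm$ for both signs. Then there is $\eta\in(0,\frac14]$, depending only on $N,p,q_\pm,L$, such that whenever $w_\pm\in\cS_{q_\pm}(Q_1)$ with constant $L$ and $w_++w_-=2$, we have
\[
w_+\ge2\eta\ \text{ in }Q_\eta\qquad\text{or}\qquad w_-\ge2\eta\ \text{ in }Q_\eta.
\]
\end{propo}

\noindent The proof occupies the rest of this section. Fix $\delta$ and $\nu$ for which Lemma~\ref{DG} holds with both exponents $q_\pm$, and write $I_\pm:=I_{q_\pm}$. Let $\rho\in(0,\frac12]$ and replace $w_\pm$ by $w_\pm(\rho x,\rho^pt)$, so that $w_\pm\in\cS_{q_\pm}(Q_{1/\rho})$. It suffices to find $\rho$, depending only on $N,p,q_\pm,L$, such that one of the new functions is at least $\rho$ in $Q_\rho$. The proposition then holds with $\eta=\rho^2$.

Suppose that neither function has this lower bound. Given $k\in(0,1]$ and $r>0$, let $\rho$ be so small that, for both signs,
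\[
B_{2r}\times I_\pm(k,r)\subset Q_{1/\rho},\qquad\rho\le k/2,\qquad Q_\rho\subset B_{r/2}\times[-\tfrac12\delta k^{d_\pm}r^p,0].
\]
Then the conclusion of Lemma~\ref{DG} fails for both functions, and so
\begin{equation}\label{fail}
|B_r\cap\{w_\pm(\cdot,t)<k\}|>\nu r^N\qquad\text{for all }t\in I_\pm(k,r).
\end{equation}
Below we use \eqref{fail} for finitely many pairs $(k,r)$, which depend only on $N,p,q_\pm,L$. We fix $\rho$ small enough for all of them and derive a contradiction.

\subsection{Case $d_+d_-\ge0$}

By symmetry we may assume that $|d_+|\le|d_-|$. Let $\cK$ be the set given by Lemma~\ref{log} for $q=q_+$ and $a=\nu$. For $k\in\cK$ put $k':=k^{d_+/d_-}$, or $k':=1$ if $d_+=d_-=0$. Then
\[
k'\le1,\qquad I_-(k',1)=I_+(k,1),\qquad\{w_-<k'\}\subset\{w_+\ge1\}.
\]
Apply \eqref{fail} to $w_+$ with the pair $(k,1)$ and to $w_-$ with the pair $(k',1)$. We find that $w_+$ satisfies \eqref{gap} with $r=1$ for all $k\in\cK$ and $t\in I_+(k,1)$. This contradicts Lemma~\ref{log}.

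\subsection{Case $d_+d_-<0$}

By symmetry we may assume that $d_+>0$, so that $0<Nd_+\le pq_+$. Applying \eqref{fail} to $w_-$ with $k=r=1$ gives $|B_1\cap\{w_+(\cdot,-\delta)\ge1\}|\ge\nu$. With $R$ and $a$ from Lemma~\ref{moment}, it follows that
\[
|B_R\cap\{w_+(\cdot,t)\ge a\}|\ge aR^N\qquad\text{for all }t\in[-\delta,0].
\]
This remains true if $a$ is decreased, so we may assume that $a\le\nu$ and $2a^{d_+}R^p\le1$. Let $\cK$ be the set given by Lemma~\ref{log} for $q=q_+$ and this $a$. For $k\in\cK$ we have $I_+(k,R)\subset[-\delta,0]$, so $w_+$ satisfies the second inequality of \eqref{gap} with $r=R$ on this interval. The first inequality follows from \eqref{fail} with the pair $(k,R)$. This again contradicts Lemma~\ref{log}, and Proposition~\ref{red} is proved.\qed

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Preliminary settings}

For $(q_+,q_-)=(1/m,1)$ we have
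\[
d_+=\frac{1-\lambda}m,\quad d_-=2-p,\quad pq_+-Nd_+=\frac{p+N(\lambda-1)}m,\quad pq_--Nd_-=p+N(p-2).
\]
Under \eqref{same} or \eqref{mixed}, Proposition~\ref{red} therefore applies to the functions of Lemma~\ref{energy}(i). Call the resulting constant $\eta_0$. With this $\eta_0$, the proposition also applies to the functions of Lemma~\ref{energy}(ii), since there $d_+=d_-$. Call the resulting constant $\eta_1$; we may take $\eta_1\le\eta_0$. Finally, set
\[
\Gamma:=2^{|\frac1m-1|+|2-p|},\qquad\epsilon:=\eta_1\Gamma^{-1/p},\qquad\sigma:=\epsilon^p/\Gamma.
\]
All these numbers depend only on the data.

\subsection{Main Proposition}

\begin{propo}\label{decay}
Let $\omega_0,r_0>0$ and $\theta_0:=\theta(\omega_0,\omega_0)$. If $v\le2\omega_0$ in a cylinder $B_{r_0}(x_0)\times[t_0-\theta_0r_0^p,t_0]\Subset\Omega_T$, then
\begin{equation}\label{osc}
\osc_{B_{\sigma^jr_0}(x_0)\times[t_0-\sigma^j\theta_0r_0^p,\,t_0]}v\le2(1-\eta_1)^j\omega_0,\qquad j=0,1,2,\dots
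\end{equation}
\end{propo}

\begin{proof}
Let $r_j:=\epsilon^jr_0$. We construct intervals $J_j=[c_j-\omega_j,c_j+\omega_j]$ with $0<\omega_j\le c_j$ such that, for $\theta_j:=\theta(c_j,\omega_j)$,
\begin{gather}
v\in J_j\quad\text{in }\ C_j:=B_{r_j}(x_0)\times[t_0-\theta_jr_j^p,t_0]\Subset\Omega_T,\label{ind1}\\
\min J_j=0\qquad\text{or}\qquad\min J_j\ge\eta_0\max J_j.\label{ind2}
\end{gather}
Start with $c_0=\omega_0$. Given $J_j$, the two alternatives in \eqref{ind2} allow us to use parts (i) and (ii) of Lemma~\ref{energy}, respectively. Let $\eta=\eta_0$ in the first case and $\eta=\eta_1$ in the second. By Proposition~\ref{red}, on the cylinder
\[
C_j':=B_{\eta r_j}(x_0)\times[t_0-\theta_j(\eta r_j)^p,t_0]
\]
the function $v$ takes its values in an interval $J_{j+1}$ obtained by removing a piece of length $2\eta\omega_j$ from one end of $J_j$. That is,
\[
c_{j+1}=c_j\pm\eta\omega_j,\qquad\omega_{j+1}=(1-\eta)\omega_j.
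\]
Both $c_{j+1}/c_j$ and $\omega_{j+1}/\omega_j$ lie in $[\frac12,2]$, so $\Gamma^{-1}\le\theta_{j+1}/\theta_j\le\Gamma$. The choice of $\epsilon$ gives $C_{j+1}\subset C_j'$, and \eqref{ind1} follows for $j+1$. If $\min J_j=0$, then either $\min J_{j+1}=0$ or $J_{j+1}=[2\eta_0\omega_j,2\omega_j]$. The second alternative in \eqref{ind2} is inherited by subintervals. So \eqref{ind2} also holds for $j+1$.

By construction $\omega_j\le(1-\eta_1)^j\omega_0$, $r_j\ge\sigma^jr_0$ and $\theta_jr_j^p\ge\sigma^j\theta_0r_0^p$. Hence \eqref{ind1} implies \eqref{osc}.
\end{proof}

\noindent Since $v$ is locally bounded, one choice of $\omega_0$ and $r_0$ serves all vertices $(x_0,t_0)$ in a neighborhood of a given compact set $K\subset\Omega_T$. A ball of $\mathbb R^{N+1}$ with center $(x,t)\in K$ and small radius $s$ lies in $B_s(x)\times[t-s,t+s]$. By \eqref{osc} with vertex $(x,t+s)$, the oscillation of $v$ on this ball is at most $Cs^{\alpha_0}$. Here
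\[
\alpha_0:=\frac{\log(1-\eta_1)}{\log\sigma}\in(0,1),
\]
and $C$ is independent of $(x,t)$ and $s$. The averages of $v$ over shrinking balls therefore converge everywhere to a representative that is locally H\"older continuous with exponent $\alpha_0$. Consequently $u=v^{1/m}$ is locally H\"older continuous with exponent $\alpha_0\min(1,1/m)$, and Theorem~\ref{main} is proved.\qed

\end{document}
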